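\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{(P_t)_{t\ge 0}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\def\BL{{\bf BL}}

\begin{document}

\title{Short proofs of Fisher information and Brascamp-Lieb inequalities\\
for Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthe, Cordero-Erausquin, Ledoux and Maurey isolated a condition on a Markov
generator which governs inequalities of Brascamp-Lieb type. We give simpler proofs
of their two theorems. The superadditivity of Fisher information, for an arbitrary
symmetric generator, comes from one chain of inequalities, in which the density is
divided by the weighted product of its marginals. The Brascamp-Lieb inequality on
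compact Lie groups is obtained without the heat semigroup, by maximizing over
averages of translates.
\end{abstract}

\tableofcontents

\section{Introduction}

The geometric form of the Brascamp-Lieb inequality \cite{BL,Ball,Lieb} can be
stated for the standard Gaussian measure $\mu$ on $\R^n$. If $T_1,\ldots,T_m$ are
orthogonal projections and $c_1,\ldots,c_m>0$ satisfy $\sum_i c_iT_i=\Id$, then
\begin{equation}\label{eq:BL}
\int \prod_{i=1}^m h_i^{c_i}\,d\mu\le \prod_{i=1}^m\Big(\int h_i\,d\mu\Big)^{c_i}
\end{equation}
whenever each $h_i$ is a non-negative function of $T_i$. Proofs by heat flow were
found in \cite{CLL1,BCCT}, and the method was carried over to spheres
\cite{CLL1,BCM} and to permutations \cite{CLL2}.

Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM} brought these results
under one hypothesis on a Markov generator $L$, called the \BL-condition. It is the
infinitesimal form of \eqref{eq:BL} for the transition probabilities of the
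semigroup \cite[Definition-Proposition~1]{BCLM}. On this basis they proved two
theorems. The abstract one \cite[Theorem~24]{BCLM} says that, for every generator
symmetric with respect to a probability measure $\mu$, the \BL-condition implies
\begin{equation}\label{eq:fisher}
\sum_{i=1}^m c_i\,J(f_i)\le J(f),\qquad\text{where}\quad
J(f):=-\int f\,L(\log f)\,d\mu
\end{equation}
and $f_i$ is the marginal of the density $f$ along $T_i$. The geometric one
\cite[Theorem~6]{BCLM} says that on a compact Lie group, a decomposition of the
identity in the Lie algebra implies the \BL-condition and \eqref{eq:BL}.

Inequality \eqref{eq:fisher} extends results of \cite{Carlen,BCM,CC}. Integrated
along an ergodic semigroup it gives the subadditivity of entropy, which is
equivalent to \eqref{eq:BL} by \cite{CC}. The only earlier proof for general
generators that we know is the original one. It goes through a dual formula for $J$
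\cite[Lemma~25]{BCLM}, established by passing to the operator $L+\Id$, applying
Young's inequality with a free parameter, and choosing this parameter as a function
of the point. As for \eqref{eq:BL} on compact spaces, there are now a stochastic
proof on the sphere \cite{Lehec}, a proof by curvature for spheres and permutations
\cite{CS}, further results by heat flow \cite{Bramati}, and a theory for
homomorphisms of compact Lie groups \cite{CLLi}.

The purpose of this note is to prove both theorems with less. For
\eqref{eq:fisher}, we apply the tangent line bound for the logarithm to the
quotient $f/\prod_i f_i^{c_i}$. The whole proof is then the single display
\eqref{eq:chain}, with no dual formula to guess, no auxiliary operator and no
parameter. This use of the tangent line is borrowed from the proof of Yau's
relative entropy inequality (\cite{Yau}, see \cite[Chapter~6]{KL}), while the
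product $\prod_i f_i^{c_i}$ and the handling of conditional expectations come from
\cite{BCLM}. For Lie groups, we replace the heat flow by the first order condition
at a maximum. Here the gain is in the tools and not in the length: the existence,
positivity, regularity and ergodicity of the heat semigroup are no longer needed.
The preliminary equivalence of \cite{BCLM} amounts to one differentiation. We
include its usual proof and claim no improvement on it. No result of \cite{BCLM} is
assumed.

Section~\ref{sec:abs} sets up the framework and proves \eqref{eq:fisher}.
Section~\ref{sec:lie} treats Lie groups. In Section~\ref{sec:ent} we show that
\eqref{eq:fisher} is the derivative at time zero of a data processing inequality,
which holds for all densities of finite entropy and raises no question of domains.

\section{The abstract argument: \BL-condition and Fisher information}\label{sec:abs}

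\subsection{Commuting maps}

Let $\Pt$ be a semigroup of Markov kernels on a measurable space $E$, with
generator $L$. Fix measurable maps $T_i:E\to E_i$ and numbers $c_i\ge0$,
$i=1,\ldots,m$, and write $\mathcal F_i$ for the set of measurable functions of
$T_i$. Throughout, the maps \emph{commute} with $L$, meaning that $L$ and $P_t$ send
functions of $T_i$ to functions of $T_i$. The \emph{\BL-condition} requires that for
all positive $h_i\in\mathcal F_i$,
\begin{equation}\label{eq:cond}
\frac{Lg}{g}\le\sum_{i=1}^m c_i\,\frac{Lh_i}{h_i},
\qquad\text{where}\quad g=\prod_{i=1}^m h_i^{c_i}.
\end{equation}

In \cite{BCLM} the classes of functions are left open, each statement being read on
a suitable domain. The proofs of this section apply in the same generality. For
definiteness, the reader may take the functions, marginals included, in a space of
bounded functions which is stable under $P_t$ and under smooth functions of finitely
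many elements, and on which $(P_th-h)/t\to Lh$ uniformly; ``positive'' then means
bounded away from $0$. Examples are the smooth functions on a compact manifold, and
all bounded measurable functions when $L=K-\Id$ for a Markov kernel $K$. Less
regular densities are covered by Remarks~\ref{rem:domain} and~\ref{rem:L2}.

We first recall the meaning of \eqref{eq:cond}. The argument is that of
\cite{CLL1,BCLM}, phrased with supersolutions as in \cite{BCCT,BB}. It is not used
in the proofs of Theorems~\ref{th:fisher} and~\ref{th:lie}.

\begin{proposition}\label{prop:local}
The \BL-condition holds if and only if, for all $t\ge 0$ and all positive
$h_i\in\mathcal F_i$,
\begin{equation}\label{eq:local}
P_t\Big(\prod_{i=1}^m h_i^{c_i}\Big)\le\prod_{i=1}^m (P_th_i)^{c_i}.
\end{equation}
\end{proposition}

\begin{proof}
Put $g_s=\prod_i(P_sh_i)^{c_i}$, so that
$\partial_sg_s=g_s\sum_i c_i\,L(P_sh_i)/P_sh_i$. Since $P_sh_i\in\mathcal F_i$,
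condition \eqref{eq:cond} gives
$\frac{d}{ds}P_{t-s}g_s=P_{t-s}(\partial_sg_s-Lg_s)\ge0$, whence $P_tg_0\le g_t$.
Conversely, if $g_t-P_tg_0\ge 0$ for all $t$, then its right derivative at $t=0$ is
non-negative, and this is \eqref{eq:cond}.
\end{proof}

By Fatou's lemma, \eqref{eq:local} at a point $x$ extends to all non-negative $h_i$
which are limits in $L^1(P_t(x,\cdot))$ of such functions, and then to their
increasing limits.

\subsection{Superadditivity of Fisher information}

Let $\mu$ be a probability measure for which $\Pt$ is symmetric, so that
$\int g\,Lh\,d\mu=\int h\,Lg\,d\mu$ and $\int Lh\,d\mu=0$. The marginal $f_i$ of a
density $f$ is its conditional expectation given $T_i$. Thus $f_i\in\mathcal F_i$ and
\begin{equation}\label{eq:marg}
\int f\,\psi\,d\mu=\int f_i\,\psi\,d\mu,\qquad \psi\in\mathcal F_i .
\end{equation}
For $u>0$ we have $\log u(y)-\log u(x)\le (u(y)-u(x))/u(x)$. Integrating against
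$P_t(x,dy)$, dividing by $t$ and letting $t\to0$ gives the tangent line bound
\begin{equation}\label{eq:tangent}
L(\log u)\le \frac{Lu}{u}.
\end{equation}

\begin{theorem}\label{th:fisher}
Let $L$ be a Markov generator, symmetric for $\mu$ and commuting with the maps $T_i$.
Under the \BL-condition, every positive probability density $f$ satisfies
$$\sum_{i=1}^m c_i\,J(f_i)\le J(f).$$
\end{theorem}

\begin{proof}
Write $f=gu$ with $g=\prod_i f_i^{c_i}$. Then
\begin{equation}\label{eq:chain}
\begin{split}
\sum_i c_iJ(f_i)-J(f)&=\int f\,L(\log u)\,d\mu\ \le\ \int g\,Lu\,d\mu
 \ =\ \int f\,\frac{Lg}{g}\,d\mu\\
&\le\ \sum_i c_i\int f\,\frac{Lf_i}{f_i}\,d\mu\ =\ \sum_i c_i\int Lf_i\,d\mu\ =\ 0 .
\end{split}
\end{equation}
The six steps use, in order: \eqref{eq:marg} with $\psi=L(\log f_i)$; the bound
\eqref{eq:tangent}; the symmetry of $L$; the \BL-condition with $h_i=f_i$;
\eqref{eq:marg} with $\psi=Lf_i/f_i$; the invariance of $\mu$. Both functions $\psi$
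belong to $\mathcal F_i$ by commutation.
\end{proof}

\begin{remark}\label{rem:domain}
The proof treats diffusions and jump processes alike. It needs neither ergodicity
nor the positivity of the operator $L+\Id$. Nor is it necessary that $u$ lie in the
domain of $L$. Indeed, the second and third steps can be carried out with
$L_t=(P_t-\Id)/t$, which gives $\int f\,L_t(\log u)\,d\mu\le\int u\,L_tg\,d\mu$,
before letting $t\to0$. In this way $L$ is applied only to $\log f$, $\log f_i$,
$f_i$ and $g$, as it is in the original proof.
\end{remark}

\section{Compact Lie groups}\label{sec:lie}

Let $G$ be a compact connected Lie group, with unit $e$, Lie algebra $\mathcal G$
and Haar probability measure $\mu$. As in \cite{BCLM}, it carries a Riemannian
metric for which left and right translations are isometries. If $(X_k)$ is an
orthonormal basis of $\mathcal G$, the curves $s\mapsto \exp(sX_k)x$ are geodesics
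with orthonormal initial velocities. Hence, for smooth $h$ and uniformly in $x$,
\begin{equation}\label{eq:laplace}
\Delta h(x)=\lim_{s\to0}\frac1{s^2}\sum_k\sum_{\pm}
\Big(h\big(\exp(\pm sX_k)x\big)-h(x)\Big).
\end{equation}
In particular $\int\Delta h\,d\mu=0$. Given Lie subgroups $G_i$, we take
$T_i(x)=xG_i$, so that $\mathcal F_i$ consists of the functions invariant under
right translation by $G_i$. These translations being isometries, $T_i$ commutes with
$\Delta$. Let $\Pi_i$ be the orthogonal projection of $\mathcal G$ onto the
orthogonal complement of the Lie algebra of $G_i$.

\begin{theorem}\label{th:lie}
Let $d_1,\ldots,d_m>0$ satisfy $\sum_i d_i\Pi_i\le\Id_{\mathcal G}$. Then $\Delta$
satisfies the \BL-condition with exponents $d_i$, and for all non-negative
$f_i\in\mathcal F_i$,
\begin{equation}\label{eq:lie}
\int_G\prod_{i=1}^m f_i^{d_i}\,d\mu\le\prod_{i=1}^m\Big(\int_G f_i\,d\mu\Big)^{d_i}.
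\end{equation}
\end{theorem}

We shall produce the constant functions as extremal averages of translates. This
device goes back to von Neumann's construction of the Haar measure \cite{vN}. The
idea of proving a Brascamp-Lieb inequality by identifying a maximizer is found in
\cite{Lieb}, and the pointwise computation which opens the proof is the standard one
\cite{BCCT,BCLM}.

\begin{proof}
Fix $\theta\in(0,1]$ and set $c_i=\theta d_i$. For smooth positive
$h_i\in\mathcal F_i$, let $v_i(x)\in\mathcal G$ be the gradient of $\log h_i$ at $x$,
brought to $e$ by left translation. The invariance of $h_i$ gives $\Pi_iv_i=v_i$. So,
with $v=\sum_i c_iv_i$,
$$0\le\sum_i d_i\,|\theta v_i-\Pi_iv|^2
=\theta\sum_i c_i|v_i|^2-2|v|^2+\sum_i d_i|\Pi_iv|^2
\le\theta\sum_i c_i|v_i|^2-|v|^2 .$$
Since $\Delta h/h=\Delta\log h+|\nabla\log h|^2$, the function $g=\prod_ih_i^{c_i}$
satisfies
\begin{equation}\label{eq:strict}
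\sum_i c_i\frac{\Delta h_i}{h_i}-\frac{\Delta g}{g}
=\sum_i c_i|v_i|^2-|v|^2\ \ge\ (1-\theta)\sum_i c_i|v_i|^2 .
\end{equation}
For $\theta=1$ this is the \BL-condition.

Now take $\theta<1$, and suppose that the $f_i$ are smooth and positive. For a
probability measure $\nu$ on $G$, the average $f_i^\nu(x)=\int f_i(bx)\,d\nu(b)$ is
smooth, positive, belongs to $\mathcal F_i$ and has the same integral as $f_i$. By
dominated convergence,
$$\Phi(\nu)=\int\prod_i(f_i^\nu)^{c_i}\,d\mu$$
is weakly continuous on the compact metrizable set of probability measures. Let $\nu$
be a maximizer and take $h_i=f_i^\nu$ above. For $a\in G$, let $\nu_a$ be the image of
$\nu$ under $b\mapsto ba$, so that $f_i^{\nu_a}(x)=h_i(ax)$. Differentiating
$\Phi((1-\varepsilon)\nu+\varepsilon\nu_a)$ at $\varepsilon=0^+$ gives
$$\int g(x)\sum_i c_i\,\frac{h_i(ax)-h_i(x)}{h_i(x)}\,d\mu(x)\le0 .$$
Summing over $a=\exp(\pm sX_k)$ and using \eqref{eq:laplace}, we get
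$$\int g\sum_i c_i\frac{\Delta h_i}{h_i}\,d\mu\le 0=\int\Delta g\,d\mu .$$
By \eqref{eq:strict} all the $v_i$ vanish. As $G$ is connected, $h_i$ is constant,
equal to $\int f_i\,d\mu$. Hence $\Phi(\delta_e)\le\Phi(\nu)$ is \eqref{eq:lie} with
exponents $\theta d_i$, and we let $\theta\to1$.

For integrable $f_i\ge0$, apply the result to $f_i^{\nu_n}+1/n$, where the $\nu_n$
have smooth densities and supports shrinking to $e$. These functions tend to $f_i$ in
$L^1(\mu)$, and almost everywhere along a subsequence, so Fatou's lemma gives
\eqref{eq:lie}. Monotone convergence removes the integrability assumption.
\end{proof}

\section{Entropy of marginals at positive times}\label{sec:ent}

We return to the abstract setting, where $f_i$ denotes the marginal of $f$, and write
$S(f)=\int f\log f\,d\mu$. The quotient used in Theorem~\ref{th:fisher} has a simple
meaning. By \eqref{eq:marg}, the deficit in the subadditivity of entropy is itself a
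relative entropy:
\begin{equation}\label{eq:deficit}
D(f):=S(f)-\sum_i c_iS(f_i)=\int f\log\frac{f}{\prod_i f_i^{c_i}}\,d\mu .
\end{equation}
The data processing inequality therefore applies to it. In the next statement, meant
for $K=P_t$, all functions are merely measurable.

\begin{proposition}\label{prop:ent}
Let $K$ be a Markov kernel, symmetric for $\mu$, which preserves the bounded functions
in each $\mathcal F_i$. Assume that $K(\prod_ih_i^{c_i})\le\prod_i(Kh_i)^{c_i}$ for all
bounded positive $h_i\in\mathcal F_i$. Then for every $f\ge0$ with $S(f)<\infty$ we
have $(Kf)_i=Kf_i$ and $D(Kf)\le D(f)$, that is,
\begin{equation}\label{eq:ent}
\sum_{i=1}^m c_i\big(S(f_i)-S(Kf_i)\big)\le S(f)-S(Kf).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $f$ is bounded away from $0$ and $\infty$. For bounded
$\psi\in\mathcal F_i$,
$$\int\psi\,Kf\,d\mu=\int f\,K\psi\,d\mu=\int f_i\,K\psi\,d\mu=\int\psi\,Kf_i\,d\mu,$$
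so that $(Kf)_i=Kf_i$. Let $g=\prod_if_i^{c_i}$. Formula \eqref{eq:deficit}, the
hypothesis, and Jensen's inequality for the convex function $(a,b)\mapsto a\log(a/b)$
give
$$D(Kf)=\int Kf\,\log\frac{Kf}{\prod_i(Kf_i)^{c_i}}\,d\mu
\le\int Kf\,\log\frac{Kf}{Kg}\,d\mu
\le\int K\Big(f\log\frac fg\Big)d\mu=D(f).$$
In general, apply this to $f^{(n)}=\min(\max(f,1/n),n)$. Let $Q$ be any of the
operators sending $f$ to $f$, $Kf$, $f_i$ or $Kf_i$. Then $Qf^{(n)}\to Qf$ in
$L^1(\mu)$, and $Qf^{(n)}\le Q(f+1)$, a function of finite entropy by Jensen's
inequality. So $S(Qf^{(n)})\to S(Qf)$ by dominated convergence, and both assertions
pass to the limit.
\end{proof}

\begin{remark}\label{rem:L2}
This gives a second proof of \eqref{eq:fisher}, with no smoothness assumption on the
marginals. Assume \eqref{eq:local} for bounded measurable functions. Let
$f\ge\varepsilon>0$ belong to the $L^2(\mu)$-domain of $L$, and write $J$ in the form
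$J(f)=-\int Lf\,\log f\,d\mu$. By convexity of $a\mapsto a\log a$,
$$\int(f-P_tf)\log P_tf\,d\mu\le S(f)-S(P_tf)\le\int(f-P_tf)\log f\,d\mu .$$
Since $\log P_tf\to\log f$ in $L^2(\mu)$, it follows that $(S(f)-S(P_tf))/t\to J(f)$
as $t\to0$. The same holds for $f_i$, which is in the domain because conditional
expectation is a contraction commuting with $P_t$. Dividing \eqref{eq:ent}, with
$K=P_t$, by $t$ gives \eqref{eq:fisher}. Finally, let $f>0$ be any element of the
domain for which the integrals defining $J(f)$ and $J(f_i)$ converge absolutely. Apply
the result to $f+\varepsilon$ and let $\varepsilon\to0$, using the domination
$|\log(f+\varepsilon)|\le|\log f|+f$ for $\varepsilon\le1$, and likewise for $f_i$.
\end{remark}

\end{document}
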